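# The ε-Capacity of Finite State Channels with Feedback Takes Finitely Many Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ε-capacity of every finite state channel with output feedback, for every initial distribution and every $0\le\epsilon<1$. The channel may be decomposable and may have intersymbol interference. The optimal probability of correct decoding converges to a step function of the rate. Its jumps lie in a finite set of directed information rates that depends only on the channel. Its heights are the probabilities of steering the channel into the corresponding sets of states. A channel with $|\mathcal S|$ states has at most $2^{|\mathcal S|-1}$ different ε-capacities, and this bound is attained. The results extend to any time-invariant deterministic feedback for which the outputs hidden from the encoder eventually say nothing more about the state. For each feedback function that is not one-to-one, some three-state channel has infinitely many ε-capacities.

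**Keywords:** Feedback capacity, ε-capacity, directed information, code-tree, strong converse, invariant measure.

## I. Introduction

One number describes reliable communication over a memoryless channel, and Shannon [3] showed that feedback leaves it unchanged. For finite state channels (FSCs) without feedback, Blackwell, Breiman and Thomasian [4] and Gallager [5] proved a coding theorem in the indecomposable case. Permuter, Weissman and Goldsmith [1] let the encoder observe a function $z_i=f(y_i)$ of each output. Their main theorem gives the capacity in terms of Massey's directed information [6],

$$C=\lim_{N\to\infty}\frac1N\max_{Q(x^N\|z^{N-1})}I(X^N\to Y^N),\tag{1}$$

for indecomposable channels without intersymbol interference (ISI).

The assumption on ISI cannot simply be deleted. Consider a channel with states $0,1,d$ and input $(u,v)\in\{0,1\}^2$. If $u$ equals the state, the next state $s'$ is a fair bit and the output is $(s',v)$. Otherwise the channel moves to $d$ and outputs erasures forever. Every fixed input sequence leads to $d$, so the channel is indecomposable. Now start from a fair bit and feed back the output. If its first guess is right, the encoder can track the state and send one bit per use. The right side of (1) is $1/2$, but the ε-capacity is $0$ for $\epsilon<1/2$ and $1$ for $\epsilon\ge1/2$.

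The journal version [2] of [1] adds stationarity to the hypotheses of (1). It also finds the capacity of any FSC whose initial distribution has full support. Tatikonda and Mitter [7] gave an information-spectrum formula for general channels, and Kim [8] proved (1) for a class of stationary channels. For a known initial state, (1) was proved for strongly connected unifilar channels in [9], and it is stated for all strongly connected channels in [10]. Dabora and Goldsmith [11] treated indecomposable channels with an unknown initial state. For some of these they used feedback to reach the best state. Step-shaped ε-capacities are familiar from mixtures of memoryless channels [12].

We show that the example is typical. For every FSC with output feedback, it is asymptotically optimal to steer the channel for a bounded time, guess a set that contains the state, and then code at a rate attached to that set. This yields the limiting error probability at all but finitely many rates, the ε-capacity for every ε, and a necessary and sufficient condition for (1) to hold from all initial distributions.

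Several tools come from earlier work. Invariant measures on beliefs were applied to partially observed control by Venel and Ziliotto [13] and by Chatterjee, Saona and Ziliotto [14]. End components of belief supports, which are close to our recurrent sets, appear in [15], [16]. Test distributions were combined with Bellman equations to bound feedback capacity in [10].

Section II sets up the model and Section III states the results. Section IV studies block scores, which are used for achievability in Section V and for the converse in Section VI. Section VII returns to (1). Section VIII shows where the results cannot be extended, and Section IX concludes.

## II. Channel Models and Preliminaries

### A. Channels and codes

An FSC has finite alphabets $\mathcal X,\mathcal Y,\mathcal S$ and a law $P(y_i,s_i|x_i,s_{i-1})$. The encoder learns $z_i=f(y_i)$ before choosing $x_{i+1}$. *Output feedback* means that $f$ is one-to-one. The initial state is independent of the message and has a law $\mu$ known to both terminals. A point mass represents a known initial state. Logarithms are binary, $\lambda=\log|\mathcal Y|$, and $\Delta(T)$ is the set of laws on $T\subseteq\mathcal S$.

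A *code-tree* $a$ of depth $n$ specifies inputs $x_i=a(z^{i-1})$. It gives $Y^n$ the law $P_{b,a}$ when $S_0\sim b$, and $P_{s,a}$ when $S_0=s$. A code consists of one tree per message and a decoder. Let $P_c(N,R,\mu)$ be the largest average probability of correct decoding with length $N$ and $\lceil2^{NR}\rceil$ messages. For $0\le\epsilon<1$, put

$$C_\epsilon(\mu)=\sup\{R\ge0:\ \liminf_N P_c(N,R,\mu)\ge1-\epsilon\}.$$

The capacity is $C_0(\mu)$.

Let $A\sim Q$ be a random tree independent of $S_0$. The law of $Y_i$ given $(A,Y^{i-1})$ depends on $A$ only through $X^i$, so $I(X^n\to Y^n)=I(A;Y^n)$. Random trees generate exactly the distributions $Q(x^n\|z^{n-1})$, as in [1, Sec. V-A]. We write $I(Q,b)$ for this information when $S_0\sim b$, and $I(Q,s)$ when $S_0=s$. Independence of $A$ and $S_0$ gives

$$I(Q,b)\le\sum_s b(s)I(Q,s)\le I(Q,b)+\log|\mathcal S|.\tag{2}$$

For any finite family of trees, the dual formula for capacity [5, Thm. 4.5.1] reads

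$$\max_QI(Q,b)=\min_q\max_aD(P_{b,a}\|q).\tag{3}$$

We also use the minimax theorem [17]: a separately continuous concave–convex function on a product of convex sets, one of them compact, has equal sup-inf and inf-sup. Finally,

$$\underline C=\lim_n\frac1n\max_Q\min_sI(Q,s)$$

exists, and every smaller rate is achievable from all initial states [1], [2].

### B. Asymptotically sufficient feedback

Define matrices $W_{xz}(s,s')=\sum_{y\in f^{-1}(z)}P(y,s'|x,s)$. Under a fixed tree, the encoder's *belief* $B_t=P(S_t\in\cdot\,|Z^t)$ is proportional to $\mu W_{x_1z_1}\cdots W_{x_tz_t}$.

**Definition 1.** The feedback is *asymptotically sufficient* if

$$\phi(k)=\sup\mathbf E\,\big\|P(S_{t+k}\in\cdot\,|Y^t,Z^{t+k})-B_{t+k}\big\|_1\longrightarrow0\quad\text{as }k\to\infty,$$

where the supremum is over all $t\ge0$, initial laws and trees.

This holds in each of the following cases.

1. The feedback is output feedback and the channel is arbitrary. Then $\phi=0$.
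2. The output is fed back with a fixed extra delay $d$ and the channel is arbitrary. Append the last $d$ outputs to the state and the output. Then $\phi(k)=0$ for $k\ge d$.
3. The feedback $z_i$ determines $s_i$. Then $\phi(k)=0$ for $k\ge1$.
4. There is no feedback, and the channel is indecomposable in the sense of [5].
5. The function $f$ is arbitrary, and for some $m$ every nonzero product of $m$ matrices $W_{xz}$ has positive entries.

In the last two cases, both laws in Definition 1 are normalized images of probability vectors under the same product of $k$ matrices. They merge by the definition of indecomposability in case 4, and by Birkhoff's contraction theorem [18, Ch. 3] in case 5.

Sections III–VII assume asymptotically sufficient feedback.

### C. Recurrent sets and levels

For $T\subseteq\mathcal S$, let $T\cdot xz=\{s':W_{xz}(s,s')>0\text{ for some }s\in T\}$. A *vertex* is $(s,T)$ with $s\in T$. There are $V=|\mathcal S|2^{|\mathcal S|-1}$ vertices. A pair $(T,x)$ with $T\ne\emptyset$ *generates* the edges

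$$(s,T)\to(s',T\cdot xz)\qquad\text{for all }s\in T,\ z,\ s'\text{ with }W_{xz}(s,s')>0.$$

A *system* $\mathcal R$ is a collection of pairs $(T,x)$. The sets occurring in these pairs are the *sets of* $\mathcal R$.

A system is *closed* if, for $(T,x)\in\mathcal R$, every nonempty $T\cdot xz$ is a set of $\mathcal R$. It is *recurrent* if every edge it generates lies on a directed cycle of edges it generates. Recurrent systems are closed, and their union $\mathcal R^*$ is recurrent. To find $\mathcal R^*$, start with all pairs and keep deleting any pair that generates an edge lying on no cycle.

The sets of $\mathcal R^*$ are the *recurrent sets*. Its graph splits into strongly connected *classes*, with no edges between them. A class *meets* $T$ if it contains some vertex $(s,T)$.

Let $T$ be a set of a closed system $\mathcal R$. Along each branch of a tree, put $T_0=T$ and $T_i=T_{i-1}\cdot x_iz_i$. The tree is *safe at* $T$ if $(T_{i-1},x_i)\in\mathcal R$ whenever $T_{i-1}\ne\emptyset$. Safe trees of every depth exist. Under such a tree and with $S_0\in T$, the process $U_i=(S_i,T_i)$ walks on the graph of $\mathcal R$. A distribution $Q$ is safe if it is supported on safe trees.

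**Definition 2.** The *level* of a recurrent set $T$ is

$$\gamma(T)=\lim_{n\to\infty}\frac1n\max_{Q\text{ safe at }T}\ \min_{s\in T}I(X^n\to Y^n|s),\tag{4}$$

where safety refers to $\mathcal R^*$. Theorem 7 shows that the limit exists. All other sets, including $\emptyset$, have level $0$. The finite set of levels is denoted by $\Gamma$.

**Definition 3.** A *plan* consists of a tree, a bounded stopping time $\tau$ of $(Z_t)$, and a set $T^*\subseteq\mathcal S$ determined by $Z^\tau$. Its payoff is $G=\gamma(T^*)\mathbf 1\{S_\tau\in T^*\}$. For $S_0\sim\mu$, let

$$\pi_\mu(r)=\sup_{\text{plans}}\Pr(G\ge r).$$

A plan carries no message, and $\pi_\mu$ is constant between consecutive levels.

## III. Main Results

**Theorem 1.** *Consider any FSC with output feedback, or more generally with asymptotically sufficient feedback, and any initial law $\mu$.*

*(i) For every $R>0$ outside $\Gamma$,*
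$$\lim_{N\to\infty}P_c(N,R,\mu)=\pi_\mu(R).$$

*(ii) For every $0\le\epsilon<1$,*
$$C_\epsilon(\mu)=\max\{r\in\Gamma:\ \pi_\mu(r)\ge1-\epsilon\}.$$

*(iii) The limit $C_{\rm DI}(\mu)$ on the right side of (1) exists and equals $\sup_{\text{plans}}\mathbf E[G]$.*

In the introductory example, the recurrent sets are $\{0\},\{1\},\{d\}$, with levels $1,1,0$, and $\pi_\mu(1)=1/2$. This gives the values stated there.

The remaining results are as follows.

- **Levels:** Every level is squeezed between two convergent sequences of finite-letter bounds (Theorem 7).
- **Number of values:** As $\mu$ and $\epsilon$ vary, $C_\epsilon(\mu)$ takes at most $2^{|\mathcal S|-1}$ values. For each $\mu$ it equals the capacity for all sufficiently small $\epsilon$ (Theorem 11).
- **Directed information formula:** Formula (1) holds for all $\mu$ exactly when the strong converse holds for all $\mu$. Both are equivalent to $\max\Gamma\le\underline C$ (Theorem 12).
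- **Sharpness:** The count $2^{|\mathcal S|-1}$ is attained, and finiteness fails for every feedback function that is not one-to-one. No algorithm can decide which level is the capacity (Section VIII).

## IV. Properties of Block Scores

For a closed system $\mathcal R$, a set $T$ of it, and $b\in\Delta(T)$, define

$$u_n(T,b)=\max_Q\sum_sb(s)I(Q,s),\qquad J_n(s,T)=\max_QI(Q,s),$$

with $Q$ safe at $T$ and of depth $n$. By the minimax theorem,

$$\ell_n:=\min_{T}\max_{Q}\min_{s\in T}I(Q,s)=\min_{T,b}u_n(T,b),\tag{5}$$

where $T$ ranges over the sets of $\mathcal R$.

Fix $n$ and a strictly positive distribution $q$ on $\mathcal Y^n$. For a tree $a$ of depth $n$, define the *score* and its mean by

$$\psi(a,y^n)=\log\frac{\max_sP_{s,a}(y^n)}{q(y^n)},\qquad\bar\psi(b,a)=\sum_{y^n}P_{b,a}(y^n)\psi(a,y^n).$$

Put $\psi=0$ when the numerator vanishes, since such outputs never occur. The mean is linear in $b$ and depends on $b$ only through $P_{b,a}$.

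For a tree of depth $N$, let $k=\lfloor N/n\rfloor$. For $0\le j<k$, let $A_j$ be its depth-$n$ subtree at $Z^{jn}$, and put

$$\mathbf Y_j=Y_{jn+1}^{(j+1)n},\qquad\Psi=\sum_{j<k}\psi(A_j,\mathbf Y_j).$$

Let $q_N$ be the product of $k$ copies of $q$ and the uniform law on the remaining outputs.

**Lemma 2.** *We have $0\le\bar\psi(b,a)\le D(P_{b,a}\|q)+\log|\mathcal S|$. For every initial law and every tree of depth $N$, almost surely*

$$\log\frac{P_{\mu,a}(Y^N)}{q_N(Y^N)}\le\Psi+n\lambda.\tag{6}$$

*Proof.* The difference $\bar\psi(b,a)-D(P_{b,a}\|q)$ is the $P_{b,a}$-mean of $\log(\max_sP_{s,a}/P_{b,a})$. It is nonnegative, and Jensen's inequality bounds it by $\log\sum_{y^n}\max_sP_{s,a}(y^n)\le\log|\mathcal S|$. Inequality (6) holds because the law of $\mathbf Y_j$ given earlier outputs is a mixture of the laws $P_{s,A_j}$. ∎

**Lemma 3.** *Let $T^{(1)},\dots,T^{(m)}$ be sets of a closed system, and let $b^{(i)}\in\Delta(T^{(i)})$. For every $n$ there is a $q$ such that $\bar\psi\le n\lambda+\log(m+1)$ everywhere and*

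$$\bar\psi(b^{(i)},a)\le u_n(T^{(i)},b^{(i)})+\log\big((m+1)|\mathcal S|\big)$$

*whenever $a$ is safe at $T^{(i)}$.*

*Proof.* For each $i$, take the minimizer in (3) for $b^{(i)}$ and the trees safe at $T^{(i)}$. Let $q$ be the average of these $m$ distributions and the uniform distribution. Apply (2) and Lemma 2. ∎

The next lemma says that the encoder can estimate the total score. Its proof is in Appendix A.

**Lemma 4.** *For fixed $n$ and $q$, uniformly over initial laws and trees,*

$$\mathbf E\Big|\Psi-\sum_{j<k}\bar\psi(B_{jn},A_j)\Big|=o(k).$$

## V. Proof of Achievability

The proof has three parts.

- *Random coding* achieves the worst-case rate of a closed system.
- *A comparison of initial states* shows that the worst-case rate equals the best-case rate of some class.
- *Steering* joins the resulting codes to a plan.

### A. Random coding

The following variant of the random code-tree argument of [1] is proved in Appendix B.

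**Lemma 5.** *Let $T$ be a set of a closed system. Suppose that $\limsup_N\frac1N\log M_N<(\ell_n-\log V)/n$ for some $n$. Then there are codes of length $N$ with $M_N$ messages and trees safe at $T$ whose error probability tends to zero for every initial state in $T$.*

### B. Worst and best initial states

**Lemma 6.** *For a nonempty closed system, let $\ell=\liminf_n\ell_n/n$. There is a vertex $v$ such that*

$$\limsup_NJ_N(v')/N\le\ell$$

*for $v'=v$ and for every vertex $v'$ reachable from $v$.*

*Proof.* **Step 1: A worst belief has only worst successors.** Choose a subsequence $\mathcal N$ along which $\ell_n/n\to\ell$ and the minimizers $(T,b_n)$ in (5) have a fixed $T$ and satisfy $b_n\to b$. The function $u_n(T,\cdot)/n$ is $\lambda$-Lipschitz in $\|\cdot\|_1$. Hence $u_n(T,b)/n\to\ell$ along $\mathcal N$. Call any couple with this property *tight*.

Take $(T,x)\in\mathcal R$. Put $p(z)=\|bW_{xz}\|_1$ and, when $p(z)>0$, put $b^{xz}=bW_{xz}/p(z)$. Then

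$$u_n(T,b)+\lambda\overset{(a)}\ge u_{n+1}(T,b)\overset{(b)}\ge\sum_zp(z)\,u_n(T\cdot xz,b^{xz})-\log|\mathcal S|.$$

Inequality (a) holds because one output adds at most $\lambda$ bits. For (b), send $x$ and, on receiving $z$, use an optimal ensemble for $(T\cdot xz,b^{xz})$. Then apply (2) and $I(A;Y^{n+1})\ge I(A;Y_2^{n+1}|Z_1)$.

Every $u_n$ on the right is at least $\ell_n$. Therefore each successor $(T\cdot xz,b^{xz})$ with $p(z)>0$ is tight. The same argument applies to any tight couple. Thus all members of the family $\mathcal B$ of couples reached from $(T,b)$ in zero or more steps are tight.

**Step 2: One test distribution serves all of $\mathcal B$.** Fix $\eta>0$. Choose finitely many members of $\mathcal B$ so that every member has the same set as a chosen one and a belief within distance $\eta$ of it. Apply Lemma 3 to the chosen couples, whose number does not depend on $n$. By tightness and the linearity of $\bar\psi$, a large $n\in\mathcal N$ gives

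$$\bar\psi(b',a)\le n\ell',\qquad\ell'=\ell+\eta(\lambda+1),\tag{7}$$

for all $(T',b')\in\mathcal B$ and all $a$ safe at $T'$. Fix this $n$ and $q$.

**Step 3: From beliefs to states.** Let $v=(s,T)$ with $b(s)>0$, and let $v'=(s',T')$ be reachable from $v$. Following a path from $v$ to $v'$ produces $(T',b')\in\mathcal B$ with $b'(s')>0$.

Start the channel with law $b'$ and use any depth-$N$ tree $a$ safe at $T'$. All couples $(T_{jn},B_{jn})$ lie in $\mathcal B$. By (7) and Lemma 4,

$$\mathbf E_{b'}(\Psi-kn\ell')^+=o(k)$$

uniformly in $a$. The score $\Psi$ is a function of the outputs, and $P_{s',a}\le P_{b',a}/b'(s')$. So the same estimate holds when the channel starts at $s'$.

Now (6) gives $D(P_{s',a}\|q_N)\le N\ell'+o(N)$ uniformly in $a$. By (3), $\limsup J_N(v')/N\le\ell'$. Let $\eta\to0$. ∎

For a class $K$ of $\mathcal R^*$, put $\overline J_n(K)=\max_{v\in K}J_n(v)$. Revealing the vertex $U_n$ gives

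$$I(A;Y^{n+m})\le I(A;Y^n)+\log V+I(A;Y_{n+1}^{n+m}|Y^n,U_n).$$

Given $(Y^n,U_n)$, the remaining tree is safe at $T_n$ and $U_n\in K$. Hence $\overline J_n(K)+\log V$ is subadditive, and

$$c(K):=\lim_n\frac{\overline J_n(K)}n=\inf_n\frac{\overline J_n(K)+\log V}n.$$

**Theorem 7.** *Let $T$ be recurrent. The limit (4) exists, and*

$$\gamma(T)=\min_{K\text{ meeting }T}c(K).$$

*Every rate below $\gamma(T)$ is achievable simultaneously for all initial states in $T$. Let $\mathcal R_T$ consist of the pairs of $\mathcal R^*$ whose sets are reachable from $T$ within $\mathcal R^*$, and define $\ell_n$ using $\mathcal R_T$. Then, for every $n$,*

$$\frac{\ell_n-\log V}n\le\gamma(T)\le\min_{K\text{ meeting }T}\frac{\overline J_n(K)+\log V}n,\tag{8}$$

*and both bounds converge to $\gamma(T)$.*

*Proof.* The system $\mathcal R_T$ is closed, and at its sets it has the same safe trees as $\mathcal R^*$. Each of its vertices is reachable from some $(s,T)$, so it lies in a class meeting $T$. Lemma 6 therefore gives a class $K$ meeting $T$ with $c(K)\le\liminf\ell_n/n$. For every class $K'$ meeting $T$, we also have

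$$\ell_n\le\max_{Q\text{ safe at }T}\min_{s\in T}I(Q,s)\le\overline J_n(K').$$

Thus $\ell_n/n$ and the sequence in (4) both converge to the stated minimum.

Achievability follows from Lemma 5. Applying Fano's inequality to the codes of that lemma, whose trees are safe, gives the left side of (8). The right side follows from subadditivity. ∎

The bounds in (8) come from finite-dimensional concave maximizations. For a channel with rational probabilities, all levels can therefore be computed to any precision.

### C. Steering

Fix a plan with $\tau\le t_0$. Begin every message with the tree of the plan, so that both terminals know $\tau$ and $T^*$. If $\gamma(T^*)>R$, use the next $N-t_0$ symbols for a code from Lemma 5 for $T^*$ with $\lceil2^{NR}\rceil$ messages. This gives

$$\liminf_NP_c(N,R,\mu)\ge\sup_{\text{plans}}\Pr(G>R).\tag{9}$$

Next follow the plan with a depth-$(N-t_0)$ ensemble attaining the maximum in (4) for $T^*$. Use any tree if $T^*$ is not recurrent. Conditioning on $Z^\tau$ and applying (2), we obtain

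$$I(A;Y^N)\ge(N-t_0)\big(\mathbf E[G]-o(1)\big)-\log|\mathcal S|.$$

Hence

$$\liminf_N\frac1N\max_QI(Q,\mu)\ge\sup_{\text{plans}}\mathbf E[G].\tag{10}$$

## VI. Upper Bound on the Feedback Capacity

A general code need not use safe trees. We first show that a stationary mode of operation must use them. We then convert this fact into an inequality valid for every tree.

Fix $n$, and let $\mathcal A_n$ be the finite set of trees of depth $n$. A probability measure $\nu$ on $\Delta(\mathcal S)\times\mathcal A_n$ is *invariant* if the following holds. When we draw $(B_0,A_0)\sim\nu$, draw $S_0\sim B_0$ and run $A_0$, the resulting belief $B_n$ has the same law as $B_0$.

**Lemma 8.** *Let $\nu$ be invariant. For $\nu$-almost every $(b,a)$, the support $T$ of $b$ is recurrent and $a$ is safe at $T$. Moreover, for each class $K$ meeting $T$,*

$$P_{b,a}=P_{b_K,a},$$

*where $b_K$ is $b$ conditioned on $\{s:(s,T)\in K\}$.*

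*Proof.* Let $T_i=\operatorname{supp}B_i$ and $U_i=(S_i,T_i)$. Then $T_i=T_{i-1}\cdot X_iZ_i$. Given $B_n$, the state $S_n$ has law $B_n$, so $U_n$ and $U_0$ have the same law. The weights

$$w(v,v')=\sum_{i=1}^n\Pr(U_{i-1}=v,\ U_i=v')$$

therefore have equal inflow and outflow at every vertex. Consequently, each edge of positive weight lies on a cycle of such edges.

Let $\mathcal R$ consist of the pairs $(T,x)$ with $\Pr(T_{i-1}=T,X_i=x)>0$ for some $i\le n$. Given $(B_0,A_0,Z^{i-1})$, every state of $T_{i-1}$ has positive probability. So $\mathcal R$ generates exactly the edges of positive weight, and $\mathcal R\subseteq\mathcal R^*$. Given $(B_0,A_0)$, every branch with $T_{i-1}\ne\emptyset$ has positive probability. This proves the first assertion.

Continue the experiment forever, drawing each new tree $A_j$ from $\nu(\cdot|B_{jn})$ with fresh randomness. Every $(B_{jn},A_j)$ then has law $\nu$. Let $\Omega$ comprise $(B_0,A_0)$ and all this randomness. Given $\Omega$, the encoder follows a deterministic tree from the initial law $B_0$.

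The walk $U_i$ never changes class. Thus the event $F=\{U_0\in K\}$ coincides almost surely with $\{U_{jn}\in K\}$ for every $j$. Put $m(b)=b\{s:(s,\operatorname{supp}b)\in K\}$. Then

$$\Pr(F|\Omega,Z^{jn})=m(B_{jn}).$$

This is a bounded martingale with identically distributed terms. Its increments have zero second moment, so it equals $m(B_0)$ almost surely. Definition 1, applied conditionally on $\Omega$, now gives

$$\mathbf E\big|\Pr(F|\Omega,Y^n,Z^{jn})-m(B_0)\big|\le\phi((j-1)n).$$

Take conditional expectations given $(B_0,A_0,Y^n)$ and let $j\to\infty$. We obtain

$$\Pr(F|B_0,A_0,Y^n)=m(B_0)=\Pr(F|B_0,A_0).$$

So $Y^n$ is independent of $F$ given $(B_0,A_0)$, which is the second assertion. ∎

For $L\ge1$, define the continuous function

$$g_L(b)=\max_{T\subseteq\mathcal S}\gamma(T)\,b(T)^L.$$

**Lemma 9.** *For every $L\ge1$ and $\eta>0$, there are $n$, $q$ and a continuous function $h$ on $\Delta(\mathcal S)$ such that*

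$$\bar\psi(b,a)+\mathbf E_{b,a}[h(B_n)]-h(b)\le n\big(g_L(b)+\eta\big)\tag{11}$$

*for all $b\in\Delta(\mathcal S)$ and all $a\in\mathcal A_n$.*

*Proof.* Apply Lemma 3 to the point masses at all vertices of $\mathcal R^*$. For large $n$,

$$\bar\psi(s,a)\le n(c(K)+\eta/2)$$

whenever $(s,T)\in K$ and $a$ is safe at $T$.

Let $\nu$ be invariant. For almost every $(b,a)$, apply Lemma 8 with a class $K$ of smallest $c(K)$ meeting $T=\operatorname{supp}b$. By Theorem 7,

$$\bar\psi(b,a)=\bar\psi(b_K,a)\le n(\gamma(T)+\eta/2)\le n(g_L(b)+\eta/2).\tag{12}$$

For an arbitrary probability measure $\nu$ and a continuous $h$, put

$$\Phi(\nu,h)=\int\big(\bar\psi(b,a)-ng_L(b)+\mathbf E_{b,a}[h(B_n)]-h(b)\big)\,d\nu.$$

The integrand is continuous. Indeed, $\mathbf E_{b,a}[h(B_n)]$ is a finite sum of terms $\|bW\|_1h(bW/\|bW\|_1)$, where $W$ is the matrix product along a branch. Each term tends to zero as $bW\to0$.

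Thus $\Phi$ is affine and continuous in each argument, and the measures $\nu$ form a weakly compact convex set. If $\nu$ is not invariant, scaling a suitable $h$ gives $\inf_h\Phi(\nu,h)=-\infty$. If $\nu$ is invariant, (12) gives $\Phi(\nu,h)\le n\eta/2$.

By the minimax theorem, some $h$ satisfies $\Phi(\nu,h)\le n\eta$ for all $\nu$. Taking point masses proves (11). ∎

*Proof of Theorem 1.* Run any tree $a$ of depth $N$ from $\mu$, and sum (11) over its blocks. The terms involving $h$ telescope, up to a sum of bounded martingale differences whose mean absolute value is $O(\sqrt k)$. Together with (6) and Lemma 4, this yields

$$\log\frac{P_{\mu,a}(Y^N)}{q_N(Y^N)}\le n\sum_{j<k}g_L(B_{jn})+N\eta+\Theta_N,\tag{13}$$

where $\Theta_N\ge0$ and $\mathbf E\Theta_N=o(N)$ uniformly in $a$.

*Part (iii).* Take $L=1$. The quantity $\mathbf E\,g_1(B_t)$ is the mean payoff of the plan that stops at $t$ and chooses a maximizing set. Taking expectations in (13) and using (3) gives

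$$\limsup_N\frac1N\max_QI(Q,\mu)\le\sup_{\text{plans}}\mathbf E[G]+\eta.$$

Let $\eta\to0$ and combine with (10).

*Part (i).* Let $R>0$. Choose $\eta>0$ so that $R'=R-3\eta$ is positive and $(R',R)$ contains no level. Let $\mathcal H$ be the event that $g_L(B_t)>R'$ for some $t\le N$. If $\mathcal H$ fails and $\Theta_N\le N\eta$, then (13) gives

$$P_{\mu,a}(Y^N)\le2^{N(R-\eta)}q_N(Y^N).$$

The decoding regions of a code are disjoint and number at least $2^{NR}$. So outputs satisfying this inequality contribute at most $2^{-N\eta}$ to the average probability of correct decoding. By Markov's inequality for $\Theta_N$,

$$P_c(N,R,\mu)\le\max_a\Pr(\mathcal H)+o(1).$$

Given $a$, consider the plan that stops at the first $t$ with $g_L(B_t)>R'$, or at $N$ if there is none. It chooses a set $T^*$ attaining $g_L(B_\tau)$. On $\mathcal H$ we have $\gamma(T^*)>R'$, and hence $\gamma(T^*)\ge R$. Since levels are at most $\lambda$, we also have $B_\tau(T^*)\ge(R'/\lambda)^{1/L}$. Therefore

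$$\pi_\mu(R)\ge(R'/\lambda)^{1/L}\Pr(\mathcal H).$$

Letting $N\to\infty$ and then $L\to\infty$, we obtain

$$\limsup_NP_c(N,R,\mu)\le\pi_\mu(R)\qquad\text{for every }R>0.\tag{14}$$

For $R\notin\Gamma$, this matches (9).

*Part (ii).* Let $r$ be the stated maximum, which exists because $0\in\Gamma$. By (9), every rate below $r$ is achievable with limiting error at most $\epsilon$. If $R>r$, then $\pi_\mu(R)$ is either zero or the value of $\pi_\mu$ at a level above $r$. In both cases $\pi_\mu(R)<1-\epsilon$, and (14) excludes $R$. ∎

## VII. Channels for Which the Directed Information Formula Holds

The *state graph* has an edge $s\to s'$ whenever $P(y,s'|x,s)>0$ for some $x,y$.

**Lemma 10.** *There is a state $s_*$ such that $\limsup_N\frac1N\max_QI(Q,s)\le\underline C$ for $s=s_*$ and for every $s$ reachable from $s_*$. Every set containing such a state has level at most $\underline C$.*

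*Proof.* Apply Lemma 6 to the system of all pairs. Every tree is safe for this system, and $\ell_n/n\to\underline C$. Every path in the state graph lifts to a path of vertices. The last assertion follows from (4). ∎

**Theorem 11.** *As $\mu$ and $\epsilon$ vary, $C_\epsilon(\mu)$ takes at most $2^{|\mathcal S|-1}$ values. For each $\mu$ there is an $\epsilon_0>0$ such that $C_\epsilon(\mu)=C_0(\mu)$ for all $\epsilon<\epsilon_0$.*

*Proof.* We always have $C_\epsilon(\mu)\ge\underline C$. By Theorem 1 and Lemma 10, any larger value is the level of a nonempty set avoiding $s_*$. There are $2^{|\mathcal S|-1}-1$ such sets.

If $r$ is the next level above $C_0(\mu)$, take $\epsilon_0=1-\pi_\mu(r)$, which is positive by Theorem 1. If there is no such level, take $\epsilon_0=1$. ∎

**Theorem 12.** *The following are equivalent.*

*(a) $C_0(\mu)=C_{\rm DI}(\mu)$ for every $\mu$.*

*(b) For every $\mu$, the value $C_\epsilon(\mu)$ does not depend on $\epsilon$.*

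*(c) No level exceeds $\underline C$.*

*These statements hold if the state graph is strongly connected, or if the channel is indecomposable and has no ISI.*

*Proof.* Under (c), Theorem 1 bounds $C_\epsilon(\mu)$ and $C_{\rm DI}(\mu)$ above by $\underline C$. Both are at least $C_0(\mu)\ge\underline C$, the second by Fano's inequality. This gives (a) and (b).

Suppose instead that $\gamma(T)>\underline C$. Choose $\mu$ with full support and $\mu(T)\gamma(T)>\underline C$. Codes with vanishing error under $\mu$ have vanishing error from $s_*$, so $C_0(\mu)\le\underline C$. The plan with $\tau=0$ and $T^*=T$ gives $C_{\rm DI}(\mu)>\underline C$ and $C_{1-\mu(T)}(\mu)>\underline C$. Thus (a) and (b) both fail.

If the state graph is strongly connected, Lemma 10 gives (c) directly.

For an indecomposable channel without ISI, the state chain has one closed communicating class, and this class is reachable from $s_*$. State transitions do not depend on the input. Hence every vertex $(s,T)$ of $\mathcal R^*$ has a path in $\mathcal R^*$ to a vertex whose state lies in the closed class. By recurrence there is a path back, so $s$ lies in that class. Lemma 10 again gives (c). ∎

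## VIII. Sharpness of the Results

### A. The number of values

Let $\mathcal S=\{0,1,\dots,m\}$ and $\mu(s)\propto2^s$, so that different sets have different probabilities. For nonempty $T\subseteq\{1,\dots,m\}$, choose integers $k_T\ge2$ that decrease strictly with $\mu(T)$.

An input is $(T,w)$ with $1\le w\le k_T$. If the state is in $T$, it stays fixed and the output is $w$. Otherwise the new state and the output are both $0$. The output is fed back.

The recurrent sets are $\{0\}$ and the nonempty $T\subseteq\{1,\dots,m\}$. The safe inputs at such a $T$ are those naming a superset of $T$, so $\gamma(T)=\log k_T$.

A plan has only one possible branch with nonzero outputs, and so makes only one guess that can have a positive payoff. It follows that $\pi_\mu(\log k_T)=\mu(T)$. Thus $C_{1-\mu(T)}(\mu)=\log k_T$, while $C_0(\mu)=0$. This single initial law produces $2^m=2^{|\mathcal S|-1}$ values.

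### B. Feedback that is not one-to-one

**Theorem 13.** *Every FSC has finitely many ε-capacities under the feedback function $f$ if and only if $f$ is one-to-one. For any other $f$, there is a three-state channel with a known initial state for which $C_0=0$ and*

$$C_\epsilon=\frac1{\lceil\log(1/\epsilon)\rceil}\qquad(0<\epsilon<1).$$

*Proof.* One direction is Theorem 11. For the other, use only two outputs, called $0$ and $1$, with $f(0)=f(1)$. The feedback is then useless.

The inputs are $0,1,*$. The states are *waiting*, *on* and *dead*, and the channel starts waiting. An input $*$ turns a waiting channel on with probability $1/2$, and makes a channel that is on dead. There are no other state changes. A channel that is on reproduces binary inputs, and all other outputs are $0$.

Split the block into $k$ equal segments, each consisting of $*$, then $1$, then the message. With probability $1-2^{-k}$, the channel is on during one segment. The decoder then reads the message after the first $1$. So every $R<1/k$ is achievable with error at most $2^{-k}$.

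Conversely, let $R>R'>1/(k+1)$ with $k\ge0$. The run of binary inputs following the $j$th star is reproduced with probability $2^{-j}$. At most $k$ runs have length at least $NR'$, so one of these is reproduced with probability at most $1-2^{-k}$.

Otherwise, all ones in the output lie in an interval shorter than $NR'$. There are at most $N2^{NR'}$ such outputs. Hence

$$P_c\le1-2^{-k}+N2^{-N(R-R')}.$$

The two bounds give the formula. ∎

### C. Quantized feedback without ISI

Theorem 12 also needs its assumption on the feedback. The next example uses the kind of persistent filter memory found by Kaijser [19].

Let $S_1,S_2,\dots$ be independent fair bits, and let the input be $(u_i,v_i)\in\{0,1\}^2$. The output is $(z_i,w_i)$, where $z_i=s_i\oplus s_{i-1}$. The symbol $w_i$ equals $v_i$ if $u_i=s_{i-1}$ and is an erasure otherwise. Only $z_i$ is fed back. This channel is indecomposable and has no ISI.

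Put $u_i'=u_i\oplus z_1\oplus\dots\oplus z_{i-1}$. Then $u_i=s_{i-1}$ exactly when $u_i'=s_0$. An encoder that knows $s_0$ therefore has a noiseless ternary channel.

On the other hand, $Z^N$ is independent of $S_0$ and of the tree, so $p_i=\Pr(u_i'=0)$ does not depend on $s_0$. With $H_2$ denoting binary entropy,

$$I(Q,0)+I(Q,1)\le\sum_i\big[(H_2(p_i)+p_i)+(H_2(p_i)+1-p_i)\big]\le3N.$$

Hence $\underline C\le3/2$, and $C_0(\mu)\le3/2$ whenever $\mu$ has full support. For $\mu(0)=0.95$, the normalized maximum in (1) has lower limit at least $0.95\log3>3/2$.

The assertion of [1, Sec. VII] that the worst-state and best-state rates agree is therefore false for general quantized feedback. The stationary theorem of [2] is not affected. Even for the stationary law, however, $C_{1/2}\ge\log3$, so the strong converse fails.

### D. The optimization over plans

It is undecidable whether the acceptance probabilities of a rational probabilistic automaton have supremum $1$ [20]. We turn this into a channel problem, following the idea used without feedback in [21].

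The channel runs the automaton on its input letters. An extra letter sends accepting states to an absorbing state $g$, and all other automaton states to a second absorbing state. Each input also carries a bit, which is reproduced in state $g$. Every other output is $0$. The channel starts in the initial state of the automaton, and the output is fed back.

Safe trees never enter $g$ from another state. So $\{g\}$ has level $1$, and all other sets have level $0$. The feedback is constant until the extra letter is sent, so $\pi_\mu(1)$ is the supremum of the acceptance probabilities.

The capacity is thus $1$ if this supremum is $1$, and $0$ otherwise. Although the levels are computable, no algorithm can select the one that equals the capacity.

## IX. Conclusion and Future Work

With output feedback, the first-order behavior of an arbitrary FSC is determined by finitely many directed information rates and by the probabilities of steering the channel to them. The same holds for asymptotically sufficient feedback. Formula (1) holds from every initial law exactly when no level exceeds the worst-state rate.

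We have not determined the ε-capacity for feedback that is not asymptotically sufficient. In that regime our results do not subsume the stationary theorem of [2], and Theorem 13 shows that finitely many levels cannot suffice. We have also left open the limiting error probability at a rate exactly equal to a level, which calls for a finer analysis.

## Appendix A: Proof of Lemma 4

Choose $\kappa$ with $|\psi|\le\kappa$, and put $\xi_j=\psi(A_j,\mathbf Y_j)-\bar\psi(B_{jn},A_j)$. For $i<j$, the variable $\xi_i$ is a function of $Y^{(i+1)n}$. Let $\beta$ be the conditional law of $S_{jn}$ given $(Y^{(i+1)n},Z^{jn})$. Then

$$\mathbf E[\xi_j|Y^{(i+1)n},Z^{jn}]=\bar\psi(\beta,A_j)-\bar\psi(B_{jn},A_j).$$

The right side has magnitude at most $\kappa\|\beta-B_{jn}\|_1$. Hence

$$|\mathbf E\,\xi_i\xi_j|\le2\kappa^2\phi((j-i-1)n),$$

and

$$\mathbf E\Big(\frac1k\sum_{j<k}\xi_j\Big)^2\le\frac{4\kappa^2}k\Big(1+\sum_{l<k}\phi(ln)\Big)\longrightarrow0.$$

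This bound does not depend on the initial law or the tree. ∎

## Appendix B: Proof of Lemma 5

For each set $T'$ of the system, choose a safe $Q_{T'}$ with $I(Q_{T'},s)\ge\ell_n$ for all $s\in T'$. Let $k=\lfloor N/n\rfloor$. For every message $m$, block $j<k$ and set $T'$, draw $A_{m,j,T'}\sim Q_{T'}$ independently.

The encoder tracks $T_t$, starting from $T$, and uses $A_{m,j,T_{jn}}$ in block $j$. It fills the remaining symbols with safe inputs. The resulting trees are safe at $T$.

For a vertex $v=(s,T')$, put

$$\imath_v(a,y^n)=\log\frac{P_{s,a}(y^n)}{\sum_{a'}Q_{T'}(a')P_{s,a'}(y^n)},$$

with value $-\infty$ if the numerator vanishes. Fix $\eta>0$. The decoder *accepts* $m$ if some sequence of vertices $v_j=(s_j,T'_j)$ satisfies

$$\sum_{j<k}\imath_{v_j}(A_{m,j,T'_j},\mathbf Y_j)\ge k(\ell_n-\eta).$$

It outputs the accepted message if there is exactly one.

For the transmitted message, take $v_j=U_{jn}$. The terms are then almost surely bounded, uniformly in $j$. Given the earlier states, outputs and trees, each has conditional mean at least $\ell_n$. By Chebyshev's inequality for martingale differences, this message is accepted with probability tending to one.

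The trees of any other message are independent of the outputs. For each fixed vertex sequence, the conditional mean of $2^{\sum_j\imath_{v_j}}$ given the outputs is therefore at most one. Markov's inequality and a union bound show that some wrong message is accepted with probability at most

$$M_NV^k2^{-k(\ell_n-\eta)}.$$

This tends to zero for small $\eta$. Thus the expected error, summed over the initial states in $T$, tends to zero. For each $N$, some realization of the code does at least as well. ∎
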